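\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of irreducibility]{A short proof of irreducibility for the stochastic real Ginzburg-Landau equation with $\alpha$-stable noise, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Xiong and Xu that the stochastic real Ginzburg-Landau equation with $\alpha$-stable noise is irreducible. A pathwise energy inequality shows that, over a short time, the solution follows every bounded path of the noise, jumps included. No control problem, stopping time or estimate of the stochastic convolution is needed. The same inequality shortens the proofs of exponential ergodicity and of the moderate deviation principle.
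\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{e:intro}
\dif X-\partial_\xi^2X\,\dif t-(X-X^3)\,\dif t=\dif L_t
\end{equation}
for mean-zero functions on the torus $\T=\R/\Z$, where $L$ is an $\alpha$-stable noise acting independently on each Fourier mode. Xu \cite{Xu13} constructed the solution and, in a smaller range of parameters, proved the strong Feller property and the uniqueness of the invariant measure. Wang, Xiong and Xu \cite{WXX} then showed that the solution is irreducible: from any initial state, and at any fixed positive time, it lies in any given ball with positive probability.

Two methods are known to give this result. The one in \cite{WXX} follows the treatment of Lipschitz equations by Priola and Zabczyk \cite{PZ11}. It combines a support theorem for the stochastic convolution, the approximate controllability of the deterministic equation, and a comparison of the random and controlled solutions. The second method, due to Wang, Yang, Zhai and Zhang \cite{WYZZ}, avoids control theory and is far more general, covering multiplicative noise as well. It steers the solution by finitely many selected jumps. Between two jumps the solution is kept in a small ball by an estimate uniform in the starting point, and the pieces are joined recursively by means of truncated equations, stopping times and the strong Markov property. For complex Ginzburg-Landau equations the uniform estimate is obtained in \cite{YWZ} from It\^o's formula and a stochastic Gronwall inequality.

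Our proof rests on the inequality
\begin{equation}\label{e:key}
\|X_T-w_T\|_H^2\le\|X_s-v\|_H^2+C_0\int_s^T\big(1+\|w_t\|_V^4\big)\,\dif t,
\qquad w_t=v+L_t-L_s,
\end{equation}
where $H$ and $V$ are the mean-zero subspaces of $L^2(\T)$ and $H^1(\T)$, and $v\in V$ is arbitrary. It holds path by path, and its error term does not involve $X$. Take $s$ close to $T$, and $v$ a point near which $X_s$ lies with positive probability. It is then enough that $w$ reach the target while staying bounded. This is an event for the noise alone, and one jump in each of finitely many modes produces it. The solution never has to be stopped or restarted at a jump.

Several ideas are borrowed. Reaching the target by selected jumps just before time $T$ is the idea of \cite{WYZZ}, which is the closest earlier work. Priola, Shirikyan, Xu and Zabczyk \cite[Section 3]{PSXZ} prove irreducibility in finite dimensions by neglecting a bounded drift on a short final interval. Subtracting an additive noise is a classical device \cite{BT}. A version of our energy inequality, with the stochastic convolution in place of $w$, appears in \cite{WXX2}, where it gives a bound independent of the initial state that is credited to Shirikyan. What we add is the observation that \eqref{e:key} handles the unbounded drift and all the selected jumps at once.

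We also recover the two applications in \cite{WXX}, exponential ergodicity and moderate deviations. As there, we quote the strong Feller property from \cite{Xu13} and a general criterion from \cite{Wu01}. The Galerkin approximation and the It\^o formula used in \cite{WXX} to treat the Lyapunov function are no longer needed.

Section 2 fixes the setting and states the results. Section 3 contains the whole proof of irreducibility, and Section 4 treats the applications.

\section{Stochastic real Ginzburg-Landau equations}

Let $H$ be the space of real functions in $L^2(\T)$ with integral zero, and let $\Z_*=\Z\setminus\{0\}$. The functions
\[
e_k=\sqrt2\cos(2\pi k\xi),\qquad e_{-k}=\sqrt2\sin(2\pi k\xi),\qquad k\ge1,
\]
form an orthonormal basis of $H$. Their finite linear combinations will be called \emph{trigonometric polynomials}. The operator $A=-\partial_\xi^2$ satisfies $Ae_k=\gamma_ke_k$ with $\gamma_k=4\pi^2k^2$. Put $V=D(A^{1/2})$, with $\|x\|_V=\|A^{1/2}x\|_H=\|x'\|_{L^2}$. Every $x\in V$ vanishes somewhere, so
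\begin{equation}\label{e:emb}
\|x\|_H\le\|x\|_{L^4}\le\|x\|_{L^\infty}\le\|x\|_V .
\end{equation}

We write \eqref{e:intro} as
\begin{equation}\label{e:X}
\dif X_t+AX_t\,\dif t=N(X_t)\,\dif t+\dif L_t,\qquad X_0=x\in H,
\end{equation}
under the following standing assumptions.
\begin{itemize}
\item[(i)] For $u\in V$, $N(u)$ is the orthogonal projection of $u-u^3$ onto $H$.
\item[(ii)] $L_t=\sum_{k\in\Z_*}\beta_kl_k(t)e_k$. The $l_k$ are independent symmetric $\alpha$-stable processes with L\'evy measure $\nu(\dif y)=c_\alpha|y|^{-1-\alpha}\dif y$. For some $C_1,C_2>0$,
\[
\alpha\in(1,2),\qquad C_1\gamma_k^{-\beta}\le|\beta_k|\le C_2\gamma_k^{-\beta},\qquad \beta>\frac12+\frac1{2\alpha}.
\]
\end{itemize}
This is the setting of \cite{Xu13,WXX}. Those papers use complex exponentials and leave the projection implicit; we use the real basis and the projection so that every term of \eqref{e:X} belongs to the real space $H$. The letter $C$ denotes finite constants that may change from line to line.

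\begin{definition}
A \emph{mild solution} of \eqref{e:X} is an $H$-valued process $X=X^x$, adapted to the completed filtration of $L$, such that for each $t\ge0$, almost surely,
\begin{equation}\label{e:mild}
X_t=e^{-At}x+\int_0^te^{-A(t-r)}N(X_r)\,\dif r+\int_0^te^{-A(t-r)}\,\dif L_r.
\end{equation}
\end{definition}

Set $P_tf(x)=\E f(X_t^x)$ and $P_t(x,\Gamma)=\PP(X^x_t\in\Gamma)$. A Markov kernel is \emph{strong Feller} if it maps bounded Borel functions to continuous functions. The process is \emph{irreducible} if $P_t(x,O)>0$ whenever $t>0$, $x\in H$ and $O\subset H$ is open and non-empty.

\begin{theorem}[Xu \cite{Xu13}]\label{t:Xu}
\leavevmode
\begin{enumerate}
\item For each $x\in H$, equation \eqref{e:X} has a unique mild solution with paths in $D([0,\infty);H)\cap D((0,\infty);V)$. These solutions form a Markov process.
\item Suppose in addition that
\begin{equation}\label{e:SF}
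\alpha\in(3/2,2),\qquad \frac12+\frac1{2\alpha}<\beta<\frac32-\frac1\alpha .
\end{equation}
Then $P_t$ is strong Feller for all $t>0$, and there is a unique invariant probability measure $\pi$.
\end{enumerate}
\end{theorem}

The main theorem is \cite[Theorem 2.3]{WXX}, under its original hypotheses.

\begin{theorem}\label{t:irr}
Let $\alpha\in(1,2)$ and $\beta>\frac12+\frac1{2\alpha}$. Then the solution of \eqref{e:X} is irreducible in $H$.
\end{theorem}

\begin{remark}
From Theorem \ref{t:Xu}, the proof uses only the existence of the solution with the stated path regularity. The Markov property plays no role.
\end{remark}

For the applications, fix any $M\ge1$ and put $\Psi(x)=(M+\|x\|_H^2)^{1/2}$. Let $B_\Psi$ be the space of Borel functions $f$ for which $f/\Psi$ is bounded. The first application contains the exponential ergodicity theorem of \cite{WXX}.

\begin{theorem}\label{t:erg}
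Assume \eqref{e:SF}. Then $\pi(\Psi)<\infty$, and there are $\theta>0$ and $\rho\in(0,1)$ such that, with $0^{-1/2}=\infty$,
\begin{equation}\label{e:erg}
\sup_{|f|\le\Psi}|P_tf(x)-\pi(f)|\le\theta\rho^t\min\{\Psi(x),\,1+t^{-1/2}\},\qquad x\in H,\ t\ge0.
\end{equation}
\end{theorem}

Let $\mathcal M_b(H)$ be the space of finite signed Borel measures on $H$. We give it the $\tau$-topology, which is generated by integration against the space $b\mathcal B(H)$ of bounded Borel functions. Let $b(t)>0$ increase to infinity with $b(t)/\sqrt t\to0$, and set
\[
\mathfrak M_t=\frac1{b(t)\sqrt t}\int_0^t(\delta_{X_s}-\pi)\,\dif s .
\]
We write $\PP_\mu$ and $\E_\mu$ when $X_0$ has law $\mu$. The second application is the moderate deviation principle of \cite{WXX}, here without the condition $\mu(\Psi)<\infty$.

\begin{theorem}\label{t:mdp}
Assume \eqref{e:SF}. For every $f\in B_\Psi$ the limit
\[
\sigma^2(f)=\lim_{t\to\infty}\frac1t\,\E_\pi\Big(\int_0^t\big(f(X_s)-\pi(f)\big)\,\dif s\Big)^2
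\]
exists and is finite. For every initial law $\mu$, the laws $\PP_\mu(\mathfrak M_t\in\cdot)$ satisfy the large deviation principle in $(\mathcal M_b(H),\tau)$ with speed $b^2(t)$ and good rate function
\begin{equation}\label{e:rate}
I(\eta)=\sup\Big\{\eta(f)-\tfrac12\sigma^2(f):\ f\in b\mathcal B(H)\Big\}.
\end{equation}
\end{theorem}

\section{Irreducibility in $H$}

\subsection{Paths of the noise}

The first lemma is standard (see, e.g., \cite{LZ}). We include its proof for completeness.

\begin{lemma}\label{l:reg}
$L$ has c\`adl\`ag paths in $V$, and $\E\sup_{t\le T}\|L_t\|_V<\infty$ for all $T>0$.
\end{lemma}

\begin{proof}
Put $c_k=\gamma_k^{1/2}|\beta_k|$. Since $\alpha(2\beta-1)>1$, we have $\sum_kc_k^\alpha<\infty$. Write $l_k=m_k+r_k$, where $r_k$ is the sum of the jumps of modulus greater than $1/c_k$. By symmetry $m_k$ is a martingale. Both $\int_{c_k|y|\le1}c_k^2y^2\,\nu(\dif y)$ and $\int_{c_k|y|>1}c_k|y|\,\nu(\dif y)$ are constant multiples of $c_k^\alpha$. Doob's inequality for each $m_k$ therefore gives, for every finite $F\subset\Z_*$,
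\[
\E\sup_{t\le T}\Big\|\sum_{k\in F}\beta_kl_k(t)e_k\Big\|_V
\le C\Big(T\sum_{k\in F}c_k^\alpha\Big)^{1/2}+CT\sum_{k\in F}c_k^\alpha .
\]
So the partial sums of $L$ are Cauchy for the norm $\E\sup_{t\le T}\|\cdot\|_V$. A subsequence converges almost surely in $V$, uniformly on $[0,T]$, and both claims follow.
\end{proof}

Next we show that the noise can make a prescribed displacement in an arbitrarily short time $h$, with a bound on its path that does not depend on $h$.

\begin{lemma}\label{l:noise}
Let $\phi=\sum_k\phi_ke_k$ be a trigonometric polynomial and let $\e>0$. For all sufficiently small $h>0$,
\[
\PP\Big(\|L_h-\phi\|_V\le\e,\ \ \sup_{t\le h}\|L_t\|_V\le\|\phi\|_V+\e\Big)>0.
\]
\end{lemma}

\begin{proof}
Let $F=\{k:\phi_k\ne0\}$. For $k\in F$ choose an open interval $I_k$ around $\phi_k/\beta_k$, bounded away from $0$. Take these intervals so short that $\|\sum_{k\in F}\beta_ky_ke_k-\phi\|_V\le\e/2$ whenever $y_k\in I_k$ for all $k\in F$. Let $j_k(t)$ be the sum of the jumps of $l_k$ up to time $t$ whose sizes lie in $I_k$, and put $J=\sum_{k\in F}\beta_kj_ke_k$. By the L\'evy-It\^o decomposition \cite[Section 19]{Sato}, the $j_k$ are independent compound Poisson processes with rates $\nu(I_k)\in(0,\infty)$, and $J$ is independent of $L-J$.

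For every $h>0$, with positive probability each $j_k$ jumps exactly once in $(0,h]$. On this event $\|J_h-\phi\|_V\le\e/2$. Also $\|J_t\|_V\le\|J_h\|_V\le\|\phi\|_V+\e/2$ for $t\le h$, because each coordinate of $J_t$ is either $0$ or that of $J_h$.

The process $L-J$ starts at $0$ and is right-continuous in $V$. Hence the probability that $\sup_{t\le h}\|L_t-J_t\|_V\le\e/2$ tends to $1$ as $h\downarrow0$. The two events are independent, and their intersection is contained in the event of the lemma.
\end{proof}

\subsection{A pathwise energy inequality}

\begin{lemma}\label{l:energy}
Fix $x\in H$, $s\ge0$ and $v\in V$. For $t\ge s$ put $w_t=v+L_t-L_s$ and $U_t=X_t^x-w_t$. Almost surely, $\|U_t\|_H^2$ is continuous on $[s,\infty)$ and locally absolutely continuous on $(s,\infty)$, and
\begin{equation}\label{e:energy}
\frac{\dif}{\dif t}\|U_t\|_H^2\le-\|U_t\|_H^4+C_0\big(1+\|w_t\|_V^4\big)\qquad\text{for a.e. }t>s,
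\end{equation}
where $C_0$ is an absolute constant. In particular, \eqref{e:key} holds for all $T\ge s$.
\end{lemma}

\begin{proof}
The $k$-th coordinate of \eqref{e:mild} is the variation of constants formula for the scalar equation
\[
\dif\langle X_t,e_k\rangle_H=\big(-\gamma_k\langle X_t,e_k\rangle_H+\langle N(X_t),e_k\rangle_H\big)\dif t+\beta_k\,\dif l_k(t).
\]
The noise cancels when we subtract $w$. Thus $\langle U_t,e_k\rangle_H$ is locally absolutely continuous on $(s,\infty)$, and its derivative is the drift above. Apply the chain rule to its square and sum over $k$. For $s<t_1<t_2$ this gives
\begin{equation}\label{e:id}
\|U_{t_2}\|_H^2-\|U_{t_1}\|_H^2
=\int_{t_1}^{t_2}\big(-2\langle X_t,U_t\rangle_V+2\langle N(X_t),U_t\rangle_H\big)\,\dif t .
\end{equation}
The sum and the integral may be exchanged by the Cauchy-Schwarz inequality and \eqref{e:emb}, since $X$ and $w$ are bounded in $V$ on $[t_1,t_2]$. Continuity at $t=s$ follows from the right-continuity of $X$ and $w$ in $H$.

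Now substitute $X=U+w$. The linear term satisfies
\[
-2\langle X,U\rangle_V=-2\|U\|_V^2-2\langle w,U\rangle_V\le\tfrac12\|w\|_V^2 .
\]
For real numbers $u$ and $q$, Young's inequality gives
\begin{align*}
2u\big[(u+q)-(u+q)^3\big]&=-2u^4-6u^3q-6u^2q^2-2uq^3+2u^2+2uq\\
&\le-u^4+C(1+q^4).
\end{align*}
Since $U$ has mean zero, the projection in $N$ can be dropped when $N(X)$ is paired with $U$. Integrating over $\T$ and using \eqref{e:emb}, we obtain
\[
2\langle N(X),U\rangle_H\le-\|U\|_H^4+C\big(1+\|w\|_V^4\big).
\]
These two bounds and \eqref{e:id} prove \eqref{e:energy}. Integrating \eqref{e:energy}, with $U_s=X_s-v$, gives \eqref{e:key}.
\end{proof}

\subsection{Irreducibility in $H$}

\begin{proof}[Proof of Theorem \ref{t:irr}]
Fix $x\in H$, $T>0$, $\e>0$ and a trigonometric polynomial $a$. As such $a$ are dense in $H$, it suffices to show that $\PP(\|X_T-a\|_H<3\e)>0$.

\smallskip
\emph{Step 1. The position just before time $T$.} Countably many open balls of radius $\e$, centred at trigonometric polynomials, cover $H$. One of them, with centre $v$ say, contains the left limit $X_{T-}$ with positive probability. By Fatou's lemma,
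\[
\liminf_{h\downarrow0}\PP\big(\|X_{T-h}-v\|_H<\e\big)\ge\PP\big(\|X_{T-}-v\|_H<\e\big)>0 .
\]

\smallskip
\emph{Step 2. The last time interval.} Put $R=\|v\|_V+\|a-v\|_V+\e$. For $h\in(0,T)$ let $s=T-h$ and $w_t=v+L_t-L_s$, and consider the events
\[
E_1=\big\{\|X_s-v\|_H<\e\big\},\qquad
E_2=\Big\{\|w_T-a\|_V\le\e,\ \sup_{s\le t\le T}\|w_t\|_V\le R\Big\}.
\]
For all small $h$, we have $\PP(E_1)>0$ by Step 1, and $\PP(E_2)>0$ by Lemma \ref{l:noise} with $\phi=a-v$ and the stationarity of the increments of $L$. Fix such an $h$ with $C_0(1+R^4)h\le3\e^2$.

The event $E_1$ depends on the noise up to time $s$, and $E_2$ on its increments after $s$. They are therefore independent, and $\PP(E_1\cap E_2)>0$. On $E_1\cap E_2$, inequality \eqref{e:key} gives $\|X_T-w_T\|_H^2<\e^2+3\e^2$, so that
\[
\|X_T-a\|_H\le\|X_T-w_T\|_H+\|w_T-a\|_V<3\e .\qedhere
\]
\end{proof}

\section{The proofs of Theorems \ref{t:erg} and \ref{t:mdp}}

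\subsection{Two general results on strong Feller processes}

The first result is classical; see \cite{Hairer} for a proof.

\begin{theorem}\label{t:ultra}
If $Q_1$ and $Q_2$ are strong Feller Markov kernels on a Polish space, then $x\mapsto Q_1Q_2(x,\cdot)$ is continuous in total variation.
\end{theorem}

For Borel functions $W$ and $g$ on $H$, write $\mathcal LW=g$ if, for every initial point, $g(X_\cdot)$ is almost surely locally integrable and $W(X_t)-W(X_0)-\int_0^tg(X_s)\,\dif s$ is a c\`adl\`ag local martingale. We use Wu's criterion in the form recalled in \cite[Section 4.1]{WXX}.

\begin{theorem}[{Wu \cite[Theorem 2.6]{Wu01}}]\label{t:Wu}
Let $X$ be a strong Feller, irreducible, c\`adl\`ag Markov process on $H$ with invariant probability measure $\pi$. Suppose that $X$ is aperiodic, which is the case if $P_T(\cdot,K)>0$ everywhere for some $T>0$ and some compact $K$ with $\pi(K)>0$. Suppose also that there are a continuous function $W\ge1$, a compact set $K$ and constants $c,C>0$ such that
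\begin{equation}\label{e:Lyap}
-\frac{\mathcal LW}{W}\ge c\,\one_{K^c}-C\,\one_K .
\end{equation}
Then, for every initial law $\mu$ with $\mu(W)<\infty$, the laws $\PP_\mu(\mathfrak M_t\in\cdot)$ satisfy the large deviation principle in the $\tau$-topology with speed $b^2(t)$ and good rate function \eqref{e:rate}.
\end{theorem}

\subsection{The proofs of the applications}

\begin{proof}[Proof of Theorem \ref{t:erg}]
\emph{Step 1. A moment bound.} This is the comparison argument of \cite{WXX2}, applied to $X-L$. Set
\[
L^*=\sup_{t\le1}\|L_t\|_V,\qquad m=C_0^{1/2}(1+L^*)^2,\qquad z(t)=\|X_t^x-L_t\|_H^2-m .
\]
Lemma \ref{l:energy} with $s=0$ and $v=0$ gives $z'\le m^2-(z+m)^2$ a.e.\ on $(0,1)$. In particular $z'\le-z^2$ a.e.\ where $z>0$. So if $z(t)>0$ for some $t\le1$, then $z>0$ on all of $[0,t]$ and $1/z(t)\ge1/z(0)+t$. In every case $z(t)\le\min\{\|x\|_H^2,1/t\}$. Since $\E L^*<\infty$ by Lemma \ref{l:reg}, we get
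\begin{equation}\label{e:mom}
P_t\Psi(x)\le C+\min\{\|x\|_H,\,t^{-1/2}\},\qquad x\in H,\ 0\le t\le1 .
\end{equation}
Thus $P_1\Psi$ is bounded, and $\pi(\Psi)=\pi(P_1\Psi)<\infty$.

\smallskip
\emph{Step 2. Reaching a small ball from everywhere.} Let $D_t=X_t^y-X_t^0$. The noise cancels in this difference too, and the computation leading to \eqref{e:id} gives
\[
\frac{\dif}{\dif t}\|D_t\|_H^2=-2\|D_t\|_V^2+2\langle N(X_t^y)-N(X_t^0),D_t\rangle_H
\le-2(\gamma_1-1)\|D_t\|_H^2 ,
\]
because the cube is increasing. As $\gamma_1>2$, we have $\|D_t\|_H\le e^{-t}\|y\|_H$.

By Theorem \ref{t:ultra} applied to $P_1=P_{1/2}P_{1/2}$, there is a ball $B=\{\|y\|_H<2\delta\}$ on which $|P_1f(y)-P_1f(0)|\le1/4$ for all Borel $f$ with $0\le f\le1$. By \eqref{e:mom} there is $R$ such that $\PP(\|X_1^x\|_H\le R)\ge1/2$ for all $x$. Choose $t_0>0$ with $e^{-t_0}R\le\delta$. The Markov property, the bound on $D$ and Theorem \ref{t:irr} give
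\[
P_{1+t_0}(x,B)\ge\kappa:=\tfrac12\,\PP\big(\|X_{t_0}^0\|_H<\delta\big)>0,\qquad x\in H .
\]

\smallskip
\emph{Step 3. Doeblin's argument.} If $0\le f\le1$, then either $P_1f\ge1/4$ on $B$ or $P_1f\le3/4$ on $B$. Accordingly, $P_{2+t_0}f$ takes its values in $[\kappa/4,1]$ or in $[0,1-\kappa/4]$. So $P_{2+t_0}$ contracts the oscillation of every bounded Borel function by the factor $1-\kappa/4$. No $P_t$ increases oscillations, and $\pi(P_tf)=\pi(f)$. Hence, for some $\rho\in(0,1)$,
\begin{equation}\label{e:unif}
\|P_tf-\pi(f)\|_\infty\le C\rho^t\|f\|_\infty,\qquad t\ge0,\ f\in b\mathcal B(H).
\end{equation}
Now let $|f|\le\Psi$. For $t\ge1$, estimate \eqref{e:erg} follows from \eqref{e:unif} applied at time $t-1$ to $P_1f$, which is bounded by $\|P_1\Psi\|_\infty$. For $t\le1$, it follows from \eqref{e:mom} and $\pi(\Psi)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mdp}]
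Let $f\in B_\Psi$ and $\bar f=f-\pi(f)$. By \eqref{e:erg}, applied to $|\bar f|$ and to $\bar f$,
\[
\E_\pi|\bar f(X_0)\bar f(X_s)|\le C(1+s^{-1/2}),\qquad
|\pi(\bar f\,P_s\bar f)|\le C(1+s^{-1/2})\rho^s .
\]
The first bound justifies Fubini's theorem and the second gives dominated convergence in
\[
\frac1t\,\E_\pi\Big(\int_0^t\bar f(X_s)\,\dif s\Big)^2
=2\int_0^t\Big(1-\frac st\Big)\pi(\bar f\,P_s\bar f)\,\dif s
\longrightarrow2\int_0^\infty\pi(\bar f\,P_s\bar f)\,\dif s .
\]
Thus $\sigma^2(f)$ exists and is finite.

It remains to check the hypotheses of Theorem \ref{t:Wu}. The process is strong Feller by Theorem \ref{t:Xu} and irreducible by Theorem \ref{t:irr}. Take a compact set $K$ with $\pi(K)>0$. By \eqref{e:unif}, $P_T(\cdot,K)>0$ everywhere for large $T$, so $X$ is aperiodic. Put
\[
g=\one_K-\pi(K),\qquad G=\int_0^\infty P_tg\,\dif t,\qquad W=1+\|G\|_\infty-G .
\]
By \eqref{e:unif} and the strong Feller property, $W$ is bounded and continuous, and $W\ge1$. Moreover $P_tW-W=\int_0^tP_sg\,\dif s$, so $\mathcal LW=g$ by the Markov property. Therefore
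\[
-\frac{\mathcal LW}{W}=\frac{\pi(K)-\one_K}{W}\ge\frac{\pi(K)}{\|W\|_\infty}\,\one_{K^c}-\one_K ,
\]
which is \eqref{e:Lyap}. Since $W$ is bounded, Theorem \ref{t:Wu} applies to every initial law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} A. Bensoussan and R. Temam, \emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires (1)}, Israel J. Math. \textbf{11} (1972), 95--129.

\bibitem{Hairer} M. Hairer, \emph{Ergodic properties of a class of non-Markovian processes}, in: Trends in Stochastic Analysis, London Math. Soc. Lecture Note Ser. 353, Cambridge Univ. Press, 2009, 65--98.

\bibitem{LZ} Y. Liu and J. Zhai, \emph{A note on time regularity of generalized Ornstein-Uhlenbeck processes with cylindrical stable noise}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 97--100.

\bibitem{PSXZ} E. Priola, A. Shirikyan, L. Xu and J. Zabczyk, \emph{Exponential ergodicity and regularity for equations with L\'evy noise}, Stochastic Process. Appl. \textbf{122} (2012), 106--133; arXiv:1102.5553.

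\bibitem{PZ11} E. Priola and J. Zabczyk, \emph{Structural properties of semilinear SPDEs driven by cylindrical stable processes}, Probab. Theory Related Fields \textbf{149} (2011), 97--137.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge Univ. Press, 1999.

\bibitem{WYZZ} J. Wang, H. Yang, J. Zhai and T. Zhang, \emph{Irreducibility and ergodicity of SPDEs driven by pure jump noise}, arXiv:2207.11488.

\bibitem{WXX} R. Wang, J. Xiong and L. Xu, \emph{Irreducibility of stochastic real Ginzburg-Landau equation driven by $\alpha$-stable noises and applications}, Bernoulli \textbf{23} (2017), 1179--1201; arXiv:1510.01904.

\bibitem{WXX2} R. Wang, J. Xiong and L. Xu, \emph{Large deviation principle of occupation measure for stochastic real Ginzburg-Landau equation driven by $\alpha$-stable noises}, arXiv:1510.03522.

\bibitem{Wu01} L. Wu, \emph{Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems}, Stochastic Process. Appl. \textbf{91} (2001), 205--238.

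\bibitem{Xu13} L. Xu, \emph{Ergodicity of the stochastic real Ginzburg-Landau equation driven by $\alpha$-stable noises}, Stochastic Process. Appl. \textbf{123} (2013), 3710--3736; arXiv:1205.5995.

\bibitem{YWZ} H. Yang, J. Wang and J. Zhai, \emph{Irreducibility of stochastic complex Ginzburg-Landau equations driven by pure jump noise and its applications}, arXiv:2210.00694.

\end{thebibliography}

\end{document}
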